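\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sg}{\mathfrak S}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A trace formula for absolutely continuous functions]{A trace formula for absolutely continuous functions and arbitrary powers of resolvents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct the spectral shift function when $(H-z)^{-m}-(H_0-z)^{-m}$ is trace class for one real $m>0$ and one non-real $z$, and we describe all spectral shift functions arising in this way. The trace formula is proved for every locally absolutely continuous function with finite limits at $\pm\infty$ for which both its sides make sense. For Dirac operators in any dimension $d\geq 2$, we find the optimal power weights for the spectral shift function.
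\end{abstract}
\maketitle

\section{Introduction}

The spectral shift function (SSF) $\xi$ of a pair of self-adjoint operators $H_0$, $H$ goes back to I.~M.~Lifshits \cite{Lif}. Its purpose is the trace formula
\begin{equation}\label{TF}
\Tr\bigl(f(H)-f(H_0)\bigr)=\int_{-\infty}^\infty\xi(\lambda)f'(\lambda)\,d\lambda .
\end{equation}
For sufficiently smooth $f$, this formula was established by M.~G.~Kre\u{\i}n, first \cite{Kr1} for $H-H_0$ in the trace class $\Sg_1$ and then \cite{Kr2} for pairs whose resolvents $R(z)$ and $R_0(z)$ differ by a trace class operator. For the same pairs, M.~Sh.~Birman and M.~G.~Kre\u{\i}n \cite{BK} showed that the scattering matrix $S(\lambda)$ satisfies
\begin{equation}\label{BK}
S(\lambda)-I\in\Sg_1,\qquad \Det S(\lambda)=e^{-2\pi i\xi(\lambda)}
\end{equation}
almost everywhere on the core of the spectrum of $H_0$. We refer to \cite{Y1} for this theory.

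For differential operators one usually knows only that
\begin{equation}\label{Rm}
R^m(z)-R_0^m(z)\in\Sg_1
\end{equation}
for a large $m$. D.~R.~Yafaev \cite{Y2} constructed the SSF, without any semiboundedness, when $m$ is an odd integer and \eqref{Rm} holds for all non-real $z$ (his proof uses two suitable points). He obtained \eqref{BK}, the integrability of $\xi$ with the weight $(1+|\lambda|)^{-m-1}$, and \eqref{TF} for $C^2$-functions behaving like $\lambda^{-m}$ at infinity. The later papers \cite{C1,C2} rely on the same hypothesis; an even $m$ is replaced in \cite{C1} by $m+1$.

Another line of research concerns the function $f$. By an example of Yu.~B.~Farforovskaya \cite{F}, a Lipschitz function need not preserve trace class perturbations. V.~V.~Peller \cite{Pe} proved that \eqref{TF} holds for \emph{all} pairs with $H-H_0\in\Sg_1$ exactly when $f$ is operator Lipschitz. Maximal classes of this kind are also known for unitary operators \cite{AP1} and for relatively trace class perturbations \cite{AP2,APZ}. These results do not apply to a \emph{given} pair and a rougher function for which $f(H)-f(H_0)$ happens to be trace class.

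In this paper the restrictions on $m$, on $z$ and on the smoothness of $f$ are removed. We show that the SSF exists, and satisfies \eqref{BK}, as soon as $f(H)-f(H_0)\in\Sg_1$ for all $f\in C_0^\infty$ supported away from a fixed finite set. Formula \eqref{TF} is then true for every locally absolutely continuous $f$ with finite limits at $\pm\infty$ such that both its sides are defined. This applies if \eqref{Rm} holds for a single real $m>0$ and a single $z$, and in that case we determine exactly which functions $\xi$ occur. The weight $(1+|\lambda|)^{-m-1}$ is the right one unless $m$ is an even integer, and it fails for every even $m$. For the Dirac operators considered in \cite{Y2}, the weight $(1+|\lambda|)^{-4}$ is improved to $(1+|\lambda|)^{-s}$ with any $s>3$, and $s=3$ is in general impossible.

Local trace class conditions were introduced in scattering theory by Birman \cite{B}. Local versions of the SSF, under other assumptions, are due to L.~S.~Koplienko \cite{Ko} and to N.~Azamov and F.~Sukochev \cite{AS}. The work closest to our method is A.~Pushnitski's invariance principle \cite{Pu}, which deals with functions taking the relevant value only once. Two ideas used in Section~3 come from there: differentiability at a point is enough, and the integer part of the SSF is controlled by a homotopy of unitary operators.

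\section{The spectral shift function}

All Hilbert spaces are separable, $E$ and $E_0$ are the spectral measures of $H$ and $H_0$, and $\|\cdot\|_p$ is the norm of the Schatten class $\Sg_p$. We start with the classical results that will be used; see \cite{Kr1,Kr2,BK,BS} and \cite[Chapters 6 and 8]{Y1}. Put
\[
c(\mu)=(\mu-i)(\mu+i)^{-1}=-e^{2i\arctan\mu}.
\]

\begin{theorem}\label{KR}
Let $h_0$ and $h$ be self-adjoint.

{\rm(a)} Let $h-h_0\in\Sg_1$. Then there is a real function $\xi(\cdot\,;h,h_0)\in L_1(\R)$ such that $\psi(h)-\psi(h_0)\in\Sg_1$ and the trace formula holds whenever $\psi'$ is the Fourier transform of a finite measure. If $h_0$ is bounded, then $\psi(h)-\psi(h_0)\in\Sg_1$ for all $\psi$ with a locally H\"older continuous derivative.

{\rm(b)} Let $c(h)-c(h_0)\in\Sg_1$. Then there is a real function $\eta$, integrable with the weight $(1+\mu^2)^{-1}$, such that the trace formula with $\xi=\eta$ holds for the functions $G\circ c$, $G\in C^\infty(\mathbb T)$, and
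\[
\Det\bigl(c(h)c(h_0)^{-1}\bigr)=\exp\Bigl(2i\int\eta(\mu)(1+\mu^2)^{-1}d\mu\Bigr).
\]
The wave operators $W_\pm(h,h_0)$ exist and are complete, and \eqref{BK} holds with $\xi=\eta$. Moreover, $W_\pm(\psi(h),\psi(h_0))=W_\pm(h,h_0)$ if $\psi:\R\to\R$ is smooth with $\psi'>0$ outside a finite set.
\end{theorem}

Given $H_0$ and $H$, we write $\Delta(f)=f(H)-f(H_0)$. Let $\A$ be the set of bounded Borel functions $f$ with $\Delta(f)\in\Sg_1$, and let $\tau(f)=\Tr\Delta(f)$ for $f\in\A$. The identity
\begin{equation}\label{Leib}
\Delta(fg)=\Delta(f)g(H)+f(H_0)\Delta(g)
\end{equation}
shows that $\A$ is an algebra. It contains the constants and is closed under conjugation. Duhamel's formula
\begin{equation}\label{Duh}
e^{ith}-e^{ith_0}=it\int_0^1e^{itsh}(h-h_0)e^{it(1-s)h_0}\,ds
\end{equation}
gives $\|\Delta(e^{if})\|_1\leq\|\Delta(f)\|_1$ for real $f\in\A$. By the Fourier integral, it follows that $\Psi\circ f\in\A$ for any $f\in\A$ and any $\Psi$ which is smooth on $\mathbb C=\R^2$. If $u\in\A$ and $|u|=1$, we set $D(u)=\Det\bigl(u(H)u(H_0)^{-1}\bigr)$. Then
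\begin{equation}\label{det}
D(uv)=D(u)D(v),\qquad D(e^{if})=e^{i\tau(f)}\quad\text{for real }f\in\A .
\end{equation}
The second equality holds because the logarithmic derivative of $D(e^{itf})$ in $t$ equals $i\tau(f)$.

Fix a finite, possibly empty, set $F\subset\R$, and put $\Omega=\R\setminus F$, $F_\infty=F\cup\{-\infty,+\infty\}$, $\overline\R=[-\infty,+\infty]$. Our basic assumption is
\begin{equation}\label{loc}
C_0^\infty(\Omega)\subset\A .
\end{equation}
Without it, the left-hand side of \eqref{TF} is not defined even on test functions. Let $\PP$ consist of the real functions $p\in C^\infty(\R)$ with $p'\in C_0^\infty(\Omega)$. We call a real function $\xi\in L_{1,\rm loc}(\Omega)$ an \emph{SSF} of the pair $H_0$, $H$ if
\begin{align}
\tau(p)&=\int p'\xi\,d\lambda&&\text{for } p\in\PP\cap\A,\label{A}\\
D(e^{2\pi ip})&=\exp\Bigl(2\pi i\int p'\xi\,d\lambda\Bigr)&&\text{for } p\in\PP \text{ with } p(F_\infty)\subset\Z .\label{B}
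\end{align}
The second condition is a normalization. By \eqref{A} two SSFs differ by a constant on each component of $\Omega$, and by \eqref{B} these constants are integers. If $H-H_0\in\Sg_1$, then Kre\u{\i}n's function is an SSF in this sense, in view of \eqref{det}.

We say that $f:\overline\R\to\mathbb C$ is \emph{admissible} if it is continuous on $\overline\R$ and absolutely continuous on compact subintervals of $\Omega$. The next two theorems are our main results.

\begin{theorem}\label{main}
Under assumption \eqref{loc} an SSF exists, and every SSF $\xi$ has the following properties. The trace formula \eqref{TF} holds for each admissible function $f$ such that
\[
f(H)-f(H_0)\in\Sg_1\quad\text{and}\quad f'\xi\in L_1(\R).
\]
The wave operators $W_\pm(H,H_0)$ exist and are complete, and \eqref{BK} holds almost everywhere on the core of the spectrum of $H_0$.
\end{theorem}

For real $m>0$, we understand $R^m(z)$ as $g(H)$, where $g(\lambda)=(\lambda-z)^{-m}$ is a branch continuous on $\R$.

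\begin{theorem}\label{power}
Let \eqref{Rm} hold for one real $m>0$ and one point $z=\alpha+i\beta$, $\beta\neq0$. Then \eqref{loc} is satisfied with
\begin{equation}\label{F}
F=\{\alpha\pm\beta\tan(\pi k/m):\ k\in\Z,\ 0<k<m/2\},
\end{equation}
so that Theorem~\ref{main} applies. Every SSF belongs to $L_{1,\rm loc}(\R)$. If $m$ is not an even integer, then
\begin{equation}\label{w1}
\int|\xi(\lambda)|(1+|\lambda|)^{-m-1}d\lambda<\infty .
\end{equation}
If $m$ is an even integer, then
\begin{equation}\label{w2}
\int|\xi(\lambda)-\xi(t-\lambda)|(1+|\lambda|)^{-m-1}d\lambda<\infty\quad\text{for all }t\in\R,
\end{equation}
and $\xi$ is integrable with the weight $(1+|\lambda|)^{-m-2}$.

Conversely, let a real function $\xi\in L_{1,\rm loc}(\R)$ satisfy \eqref{w1} or, for even $m$, only \eqref{w2}. Then it is an SSF of a pair for which \eqref{Rm} holds at all non-real $z$.
\end{theorem}

For example, $\xi(\lambda)=|\lambda|^s$ satisfies \eqref{w2} if $0\leq s<m+1$. Thus for even $m$ estimate \eqref{w1} is false, and the exponent $m+2$ cannot be lowered.

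We also give a sufficient condition for the inclusion $f\in\A$.

\begin{theorem}\label{class}
Under the assumption of Theorem~\ref{power}, let $f\in C^2(\R)$ and
\begin{equation}\label{match}
f(\lambda)=f(2\alpha-\lambda),\qquad\lambda\in F .
\end{equation}
Suppose that, for some constants $f_0$, $f_1$ and $\epsilon>0$, the function $r=f-f_0g-f_1\bar g$ satisfies
\begin{equation}\label{dec}
r^{(j)}(\lambda)=O(|\lambda|^{-m-\epsilon-j}),\qquad|\lambda|\to\infty,\quad j=0,1,2 .
\end{equation}
If $m$ is even, suppose also that $r(\lambda)-r(2\alpha-\lambda)$ satisfies \eqref{dec} with $m+1$ in place of $m$. Then $f\in\A$ and \eqref{TF} holds; for even $m$ the integral is the limit of integrals over intervals centred at $\alpha$. Condition \eqref{match} can be omitted if \eqref{Rm} also holds at a point $z'$ with $\Re z'\neq\alpha$.
\end{theorem}

Theorems~\ref{power} and \ref{class} contain the main theorem of \cite{Y2}. The set \eqref{F} is empty for $m\leq2$. For $m>2$ and a single $z$, condition \eqref{match} is necessary, as the pair $H_0=\lambda I$, $H=(2\alpha-\lambda)I$, $\lambda\in F$, in an infinite-dimensional space shows.

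The trace formula will be derived from a rule for changing variables in the SSF, in which neither monotonicity of $f$ nor integrability of $f'\xi$ is required.

\begin{theorem}\label{inv}
Let \eqref{loc} hold, let $\xi$ be an SSF, and let $f\in\A$ be real and admissible. Then, for almost all $\mu\in\R$, the set $f^{-1}(\mu)$ is finite and
\begin{equation}\label{IP}
\xi(\mu;f(H),f(H_0))=\sum_{\lambda:\,f(\lambda)=\mu}\xi(\lambda)\sgn f'(\lambda).
\end{equation}
\end{theorem}

This theorem is proved in Section~3, and Theorems~\ref{power} and \ref{class} in Section~4. We shall use three facts about a real locally absolutely continuous function $f$ (see \cite[Chapter 3]{Le}). It maps null sets to null sets, the image of the set $\{f'=0\}$ is null, and
\begin{equation}\label{area}
\int v(\lambda)|f'(\lambda)|\,d\lambda=\int\sum_{\lambda:\,f(\lambda)=\mu}v(\lambda)\,d\mu
\end{equation}
for measurable $v$ such that $v\geq0$ or $vf'\in L_1$.

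\begin{proof}[Proof of Theorem~\ref{main}]
The integral of the left-hand side of \eqref{IP} equals $\tau(f)$ by Theorem~\ref{KR}(a). If $f'\xi\in L_1$, the integral of the right-hand side equals $\int f'\xi\,d\lambda$ by \eqref{area}. This gives \eqref{TF} for real $f$, and hence for complex $f$. It remains to construct one SSF satisfying \eqref{BK}.

Let $J=(a,b)$ with $[a,b]\subset\Omega$. Choose $\theta\in\PP$ such that $\theta=0$ to the left of $J$, $\theta=1$ to the right of $J$ and $\theta'>0$ on $J$. Then $u=e^{2\pi i\theta}\in\A$ by \eqref{loc}. Take a point $\lambda_0\in J$ which is not an eigenvalue of $H_0$ or $H$, and put
\[
\varphi(\lambda)=-\cot\bigl(\pi(\theta(\lambda)-\theta(\lambda_0))\bigr),\qquad h_0=\varphi(H_0),\quad h=\varphi(H).
\]
The function $\varphi$ equals a constant $\mu_0$ outside $J$ and maps $J\setminus\{\lambda_0\}$ bijectively onto $\R\setminus\{\mu_0\}$. Moreover, $\varphi'=\pi\theta'(1+\varphi^2)$ and $c\circ\varphi=u/u(\lambda_0)$. Therefore Theorem~\ref{KR}(b) applies. For $\xi_J=\eta\circ\varphi$ it gives $\theta'\xi_J\in L_1(J)$ and
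\[
\tau(G\circ u)=\int_J(G\circ u)'\xi_J\,d\lambda,\qquad D(u)=\exp\Bigl(2\pi i\int_J\theta'\xi_J\,d\lambda\Bigr).
\]
If $p\in\PP$, $p'\in C_0^\infty(J)$, $p(-\infty)=0$ and $p(+\infty)=n\in\Z$, then $p-n\theta=G\circ u$ with $G\in C^\infty(\mathbb T)$. Using \eqref{det}, we see that $\xi_J$ satisfies \eqref{B} for such $p$, and \eqref{A} if $n=0$. These two properties determine $\xi_J$ up to an integer constant. Exhausting each component of $\Omega$ by intervals $J$ and adjusting the integers, we obtain a function $\xi^0\in L_{1,\rm loc}(\Omega)$. It satisfies \eqref{A} for $p\in C_0^\infty(\Omega)$ and, since $D$ is multiplicative, it satisfies \eqref{B} in full.

The restrictions to $F_\infty$ of functions from $\PP\cap\A$ form an algebra with unit. Hence they are precisely the functions constant on the blocks of some partition of $F_\infty$. Pick a point $b_j$ in each block. The functional $\tau(p)-\int p'\xi^0d\lambda$ on $\PP\cap\A$ depends only on the restriction of $p$ to $F_\infty$, so it equals $\sum_jn_jp(b_j)$. Comparison of \eqref{det} with \eqref{B} shows that $n_j\in\Z$, and $p=1$ gives $\sum_jn_j=0$. Consequently
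\[
\xi=\xi^0+\sum_jn_j\mathbf 1_{(-\infty,b_j)}
\]
satisfies both \eqref{A} and \eqref{B}.

Finally, the absolutely continuous subspace of $h$ is the part of that of $H$ lying in the range of $E(J)$. Let $\psi=\varphi^{-1}$ on $\R\setminus\{\mu_0\}$ and $\psi(\mu_0)=a$. Then $\psi(h)=H$ on this subspace, and the same is true of $h_0$ and $H_0$. By the last assertion of Theorem~\ref{KR}(b), the local wave operators of $H_0$, $H$ on $J$ exist and coincide with $W_\pm(h,h_0)$. So they are complete, and $S(\lambda;H,H_0)=S(\varphi(\lambda);h,h_0)$. Since $\xi-\xi_J$ is an integer and $J$ is arbitrary, \eqref{BK} follows.
\end{proof}

In Kre\u{\i}n's original setting no condition at infinity is needed.

\begin{corollary}\label{cor}
Let $H-H_0\in\Sg_1$ and $\xi=\xi(\cdot\,;H,H_0)$. Let $f$ be real and locally absolutely continuous on $\R$. If $f(H)=f(H_0)+T$ with $T\in\Sg_1$, and $f'\xi\in L_1(\R)$, then $\Tr T=\int f'\xi\,d\lambda$.
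\end{corollary}

\begin{proof}
Let first $f$ be bounded. Put $\chi_N(\lambda)=\chi(\lambda/N)$, where $\chi\in C_0^\infty(\R)$ and $\chi(0)=1$. By \eqref{Duh}, $\|\Delta(\chi_N)\|_1=O(N^{-1})$, and so $\Delta(f\chi_N)\to T$ in $\Sg_1$ by \eqref{Leib}. It remains to pass to the limit in \eqref{TF} for $f\chi_N$. In the general case we apply this result to $N\arctan(f/N)$. Together with Theorem~\ref{KR}(a), it yields
\[
\int\frac{\xi(\mu;f(H),f(H_0))}{1+\mu^2/N^2}\,d\mu=\int\frac{f'\xi}{1+f^2/N^2}\,d\lambda ,
\]
and we let $N\to\infty$.
\end{proof}

This extends the trace formula of \cite{Pe} to individual pairs. For Lipschitz $f$, it can probably also be extracted from \cite{Pu} by considering $\lambda+sf(\lambda)$ with small $s$.

In Theorem~\ref{main}, by contrast, the limits $f(\pm\infty)$ cannot be dispensed with, even if \eqref{Rm} holds with $m=1$. Let $H_0e_n=\lambda_ne_n$ and $He_n=\lambda_{n+1}e_n$ in $\ell_2(\Z)$, where $\lambda_n=2\pi n$ for $n\geq0$ and $\lambda_n=2\pi|n|+\pi$ for $n<0$. Then \eqref{A} forces $\xi=0$, while $\cos H-\cos H_0$ has rank one and trace $2$.

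\section{Proof of Theorem~\ref{inv}}

We shall replace $f-\mu$ by a smooth function with the same zeros and the same derivatives at these zeros. This is possible when the zeros avoid a null set, which we now describe.

Let $T=\sum_nt_n(\cdot,e_n)e_n$ be the spectral decomposition of a self-adjoint trace class operator, and let $T_N$ be the part of this sum with $n>N$. Put
\begin{gather*}
\sigma_N(X)=\sum_{n>N}|t_n|\bigl(\|E(X)e_n\|^2+\|E_0(X)e_n\|^2\bigr),\\
\gamma_N(\lambda)=\sup_{\ve>0}\int\frac{\ve\,d\sigma_N(x)}{(x-\lambda)^2+\ve^2}.
\end{gather*}
We call $\lambda$ \emph{regular} for $T$ if $\gamma_N(\lambda)\to0$ as $N\to\infty$. Almost all points are regular. Indeed, $\gamma_N$ decreases in $N$, and by the Hardy--Littlewood maximal inequality the measure of the set $\{\gamma_N>\delta\}$ is at most $C\delta^{-1}\sigma_N(\R)$, which tends to zero.

\begin{proposition}\label{comp}
Let $g_0,g_1\in\A$ be real and continuous on $\overline\R$, and let $\Lambda\subset\R$ be finite. Suppose that $g_0g_1>0$ on $\overline\R\setminus\Lambda$, and that at each point of $\Lambda$ both functions vanish, are differentiable and have the same non-zero derivative. Suppose also that $\Delta(g_0)$ and $\Delta(g_1)$ are linear combinations of $q<\infty$ self-adjoint trace class operators, for each of which all points of $\Lambda$ are regular. Then
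\[
\lim_{\ve\to+0}\bigl[\tau(\arctan(g_1/\ve))-\tau(\arctan(g_0/\ve))\bigr]=0 .
\]
\end{proposition}

\begin{proof}
For $s\in[0,1]$ and $\ve>0$, set
\[
g_s=(1-s)g_0+sg_1,\qquad u_{s,\ve}=c(g_s/\ve),\qquad U_{s,\ve}=u_{s,\ve}(H)u_{s,\ve}(H_0)^{-1}.
\]
Let $\varrho(x)=\min\{1,\operatorname{dist}(x,\Lambda)\}$. Since $g_0$ and $g_1$ have the same sign, $|g_s|\geq\kappa\varrho$ with a constant $\kappa\in(0,1]$ independent of $s$. Hence
\[
|u_{s,\ve}-u_{0,\ve}|=\frac{2\ve|g_s-g_0|}{|g_s+i\ve|\,|g_0+i\ve|}\leq\frac{2\ve|g_1-g_0|}{\kappa^2\varrho^2+\ve^2}.
\]
For any $\delta>0$, we have $|g_1-g_0|\leq\delta\varrho$ in a neighbourhood of $\Lambda$. The right-hand side is at most $\delta/\kappa$ in this neighbourhood and is $O(\ve)$ outside it. Therefore
\begin{equation}\label{norm}
\lim_{\ve\to0}\sup_s\|U_{s,\ve}-U_{0,\ve}\|=0 .
\end{equation}

Let us show that this convergence takes place in $\Sg_1$. With $r=\ve^{1/2}(g_s+i\ve)^{-1}$, the resolvent identity gives
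\begin{equation}\label{res}
U_{s,\ve}-I=2i\,r(H)\Delta(g_s)r(H_0)\,u_{s,\ve}(H_0)^{-1}.
\end{equation}
Observe that
\[
|r(x)|^2\leq\kappa^{-2}\Bigl(1+\sum_{\lambda\in\Lambda}\frac{\ve}{(x-\lambda)^2+\ve^2}\Bigr).
\]
Thus, if $T$ is one of our $q$ operators, then
\begin{align*}
\|r(H)T_Nr(H_0)\|_1&\leq\sum_{n>N}|t_n|\,\|r(H)e_n\|\,\|r(H_0)^*e_n\|\\
&\leq\int|r|^2d\sigma_N\leq\kappa^{-2}\Bigl(\sigma_N(\R)+\sum_{\lambda\in\Lambda}\gamma_N(\lambda)\Bigr).
\end{align*}
It now follows from \eqref{res} that $U_{s,\ve}-U_{0,\ve}=L+M$, where $L$ has rank at most $2qN$ and $\|M\|_1\leq\delta_N$. The numbers $\delta_N$ do not depend on $s$ and $\ve$ and tend to zero. The singular values obey $s_{n+2qN}(L+M)\leq s_n(M)$, whence
\[
\|U_{s,\ve}-U_{0,\ve}\|_1\leq2qN\|U_{s,\ve}-U_{0,\ve}\|+\delta_N .
\]
Letting first $\ve\to0$ and then $N\to\infty$, we obtain \eqref{norm} in the trace norm.

Put $a(s,\ve)=\tau(\arctan(g_s/\ve))$. By \eqref{det}, $\Det U_{s,\ve}=e^{2ia(s,\ve)}$. A unitary operator $U\in I+\Sg_1$ satisfies $|\Det U-1|\leq\|U-I\|_1$, because its eigenvalues have modulus one. Taking $U=U_{s,\ve}U_{0,\ve}^{-1}$, we find that
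\[
\lim_{\ve\to0}\sup_s\bigl|e^{2i(a(s,\ve)-a(0,\ve))}-1\bigr|=0 .
\]
For fixed $\ve$, the function $a(s,\ve)$ is continuous in $s$. This follows from \eqref{Duh} and the Fourier integral, since on a bounded interval $\arctan(\cdot/\ve)$ coincides with a function from $C_0^\infty$. So $a(s,\ve)-a(0,\ve)$ is continuous in $s$, vanishes at $s=0$ and stays uniformly close to $\pi\Z$. Hence it tends to zero.
\end{proof}

The next lemma supplies smooth functions for the comparison.

\begin{lemma}\label{smooth}
Let $f\in\A$ be real and continuous on $\overline\R$. If $p\in\PP$ and $p=f$ on $F_\infty$, then $p\in\A$.
\end{lemma}

\begin{proof}
Choose $\psi\in C^\infty(\R)$ equal to the constant $y$ near each point $y\in f(F_\infty)$. Then $\psi\circ f=p$ in a neighbourhood of $F_\infty$. If $\chi\in C_0^\infty(\Omega)$ equals $1$ outside this neighbourhood, then $p=(1-\chi)\,\psi\circ f+\chi p\in\A$.
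\end{proof}

We turn to Theorem~\ref{inv}. The space $\PP\cap\A$ with the norm $\|p\|=\sup|p|+\sup|p'|$ is separable. Fix a dense sequence $p_n$ in it, and let $\mathcal Q$ be its real linear span. Call a point $\lambda\in\Omega$ \emph{good} if $f'(\lambda)$ exists, $\lambda$ is a Lebesgue point of $\xi$, and $\lambda$ is regular for $\Delta(f)$ and for all $\Delta(p_n)$. Almost all points are good. Therefore almost every $\mu$ has the following properties: $\mu\notin f(F_\infty)$, the set $\Lambda=f^{-1}(\mu)$ consists of good points at which $f'\neq0$, and $\mu$ is a Lebesgue point of $\xi(\cdot\,;f(H),f(H_0))$. Fix such a $\mu$. The set $\Lambda$ is compact and discrete, and so it is finite.

Put $g_0=f-\mu$. Using a partition of unity, we find $p_*\in\PP$ which equals $g_0$ on $F_\infty$, equals $f'(\lambda)(x-\lambda)$ for $x$ near each $\lambda\in\Lambda$, and has the sign of $g_0$ everywhere. By Lemma~\ref{smooth}, $p_*\in\A$. The continuous map $p\mapsto(p|_\Lambda,p'|_\Lambda)$ has finite rank, so it takes $\mathcal Q$ and $\PP\cap\A$ onto the same space. Correcting approximations by means of a fixed linear right inverse with values in $\mathcal Q$, we obtain functions $p\in\mathcal Q$, arbitrarily close to $p_*$, with $p=p_*$ and $p'=p_*'$ on $\Lambda$. For them $|p-p_*|\leq\|p-p_*\|\varrho$, whereas $|p_*|\geq\kappa\varrho$ with some $\kappa>0$. Hence we can choose such a $p$ with the sign of $g_0$ on all of $\overline\R$, and Proposition~\ref{comp} applies to $g_0$ and $g_1=p$.

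It remains to compute two limits as $\ve\to0$. By Theorem~\ref{KR}(a),
\[
\tau(\arctan(g_0/\ve))=\int\frac{\ve\,\xi(y;f(H),f(H_0))}{(y-\mu)^2+\ve^2}\,dy\to\pi\xi(\mu;f(H),f(H_0)).
\]
Since $\arctan(p/\ve)\in\PP\cap\A$, formula \eqref{A} gives
\[
\tau(\arctan(p/\ve))=\int\frac{\ve p'(x)}{p(x)^2+\ve^2}\,\xi(x)\,dx .
\]
The complement of a neighbourhood of $\Lambda$ contributes $O(\ve)$, because $p'\xi\in L_1$. On a small interval around $\lambda\in\Lambda$, the kernel is bounded by $C\ve((x-\lambda)^2+\ve^2)^{-1}$ and its integral tends to $\pi\sgn f'(\lambda)$. As $\lambda$ is a Lebesgue point of $\xi$, the whole integral tends to $\pi\sum_{\lambda\in\Lambda}\xi(\lambda)\sgn f'(\lambda)$. This proves \eqref{IP}.

\section{Proof of Theorems~\ref{power} and \ref{class}}

After an affine change of the variable $\lambda$ and, if necessary, a passage to adjoints, we may assume that $z=i$. Thus $g(\lambda)=(\lambda-i)^{-m}\in\A$ and $\alpha=0$.

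\begin{lemma}\label{curve}
Every compactly supported $f\in C^2(\R)$ satisfying \eqref{match} belongs to $\A$. In particular, \eqref{loc} holds.
\end{lemma}

\begin{proof}
For $\lambda=\cot t$, $0<t<\pi$, we have $g(\lambda)=e^{imt}\sin^mt$. Hence $g(\lambda)=g(\mu)$ with $\mu\neq\lambda$ exactly when $\mu=-\lambda\in F$. The derivative $g'=-mg/(\lambda-i)$ does not vanish, and for $\lambda\in F$ the ratio $g'(\lambda)/g'(-\lambda)=-(\lambda+i)/(\lambda-i)$ is not real. So $g:\R\to\mathbb C\setminus\{0\}$ is a proper immersion whose only multiple points are transversal double points.

Let first $f\in C_0^\infty(\R)$. We claim that $f=\Psi\circ g$ with a smooth $\Psi$, which implies $f\in\A$. By a partition of unity it suffices to construct $\Psi$ locally. Near $0$ we take $\Psi=0$, and simple points of the curve present no difficulty. Near a double point $g(\lambda)$, we use the coordinates $(x,y)\mapsto g(\lambda+x)+g(-\lambda+y)-g(\lambda)$ and set $\Psi=f(\lambda+x)+f(-\lambda+y)-f(\lambda)$. This proves the claim.

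In particular, $\A$ contains all even functions from $C_0^\infty(\R)$. For any $\lambda_0\in\R$ it also contains
\begin{equation}\label{q}
q(\lambda)=(\lambda-\lambda_0)\chi_0(\lambda),
\end{equation}
where $\chi_0\in C_0^\infty$ is real, equals $1$ near $\lambda_0$ and has a sufficiently small support.

Now let $f\in C^2$. Subtracting an even function from $C_0^\infty$, we arrange that $f=0$ on $F$. By a partition of unity we may then assume that $f$ is supported in a small neighbourhood of a point $\lambda_0$. Theorem~\ref{KR}(a) shows that $f(\lambda_0+q)\in\A$. Moreover, $f=\chi_1f(\lambda_0+q)$ with $\chi_1\in\A$. For $\lambda_0\notin F$, we take a cutoff $\chi_1$ near $\lambda_0$. For $\lambda_0\in F$, we take an even cutoff near $\pm\lambda_0$ and use that $f(\lambda_0+q)=f(\lambda_0)=0$ near $-\lambda_0$.
\end{proof}

At infinity we use real functions from $\A$ as coordinates. If $m$ is not even, then
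\[
y(\lambda):=\Re\bigl((1-e^{-i\pi m})g(\lambda)\bigr)\sim\pm(1-\cos\pi m)|\lambda|^{-m},\qquad\lambda\to\pm\infty .
\]
If $m$ is even, then $y_e:=\Re g\sim\lambda^{-m}$ is even and $y_o:=\Im g\sim m\lambda^{-m-1}$ is odd. All these relations may be differentiated. Hence $y$ and $y_o$ are injective on $\{|\lambda|\geq L\}$, and $y_e$ on $[L,\infty)$, for large $L$.

\begin{proof}[Proof of the inclusion $f\in\A$ in Theorem~\ref{class}]
It suffices to consider $r$, which also satisfies \eqref{match}, and we may assume that $\epsilon<m$. Let $\chi\in C_0^\infty$ be even and equal to $1$ on $[-L,L]$. Then $\chi$ and $\chi r$ belong to $\A$ by Lemma~\ref{curve}. If $m$ is not even, define $G$ near zero by $G(0)=0$ and $G(y(\lambda))=r(\lambda)$ for $|\lambda|\geq L$. By \eqref{dec},
\[
G'=r'/y'=O(|y|^{\epsilon/m}),\qquad G''=(r''y'-r'y'')/(y')^3=O(|y|^{\epsilon/m-1}).
\]
So $G$ extends to a function on $\R$ with a H\"older continuous derivative. By Theorem~\ref{KR}(a), $(1-\chi)r=(1-\chi)\,G\circ y\in\A$. If $m$ is even, the same argument applies to the even part of $r$ with $y_e$, and to its odd part with $y_o$ and the exponent $m+1$.

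If \eqref{Rm} also holds at $z'$ with $\Re z'\neq0$, then $(\lambda-z')^{-m}$ takes different values at $\lambda$ and $-\lambda$ for $\lambda\in F$. We achieve \eqref{match} by subtracting from $f$ the product of this function and a suitable even function from $C_0^\infty$. This product belongs to $\A$.
\end{proof}

\begin{proof}[Proof of the estimates in Theorem~\ref{power}]
Let $f\in\A$ be real and admissible, and let $f'\xi$ be integrable outside a Borel set $X$. The left-hand side of \eqref{IP} is integrable. By \eqref{area}, so is the part of the sum with $\lambda\notin X$. Therefore
\begin{equation}\label{X}
\int\Bigl|\sum_{\lambda\in X,\ f(\lambda)=\mu}\xi(\lambda)\sgn f'(\lambda)\Bigr|\,d\mu<\infty .
\end{equation}
If $f$ is injective on $X$, this means that $f'\xi\in L_1(X)$.

Take first the function \eqref{q} with $\lambda_0\in F$, and a small interval $X$ around $\lambda_0$. This shows that $\xi\in L_{1,\rm loc}(\R)$. Next take $X=\{|\lambda|\geq L\}$. The choice $f=y$ gives \eqref{w1}, and for even $m$ the choice $f=y_o$ gives integrability with the weight $(1+|\lambda|)^{-m-2}$.

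To prove \eqref{w2}, let $f$ be a real smooth function vanishing on $F$ and equal to $(\lambda-t/2)^{-m}$ on $X=\{|\lambda-t/2|\geq L\}$, with $L$ large. The function $f-y_e-ty_o/2$ satisfies \eqref{dec} with $\epsilon=2$, so $f\in\A$. The sum in \eqref{X} now runs over two points $\lambda$ and $t-\lambda$, at which $f'$ has opposite signs. Thus \eqref{X} yields \eqref{w2}.
\end{proof}

\begin{proof}[Proof of the trace formula in Theorem~\ref{class}]
If $m$ is not even, or if $f$ has compact support, then $f'\xi\in L_1$ and Theorem~\ref{main} applies. So let $m$ be even; we may assume \eqref{match}. The even and odd parts $f_e$ and $f_o$ of $f$ both belong to $\A$. Since $f_o'=O(|\lambda|^{-m-2})$, Theorem~\ref{main} applies to $f_o$. For $f_e$, the sum in \eqref{IP} does not change if $\xi$ is replaced by its odd part $\xi_o$, and $f_e'\xi_o\in L_1$ by \eqref{w2}. Hence $\tau(f_e)=\int f_e'\xi_o\,d\lambda$, which is the limit of the integrals of $f_e'\xi$ over $[-L,L]$.
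\end{proof}

\begin{proof}[Proof of the converse assertion of Theorem~\ref{power}]
Here $z$ is an arbitrary non-real point, and we verify \eqref{A} and \eqref{B} with $F=\emptyset$, which implies them for any $F$. Put $w(\lambda)=(1+|\lambda|)^{-m-1}$.

Suppose first that $w\xi\in L_1$. On each interval $[k,k+1]$, $k\in\Z$, write $\xi=\sum_j\pm\zeta_{kj}$, where $0\leq\zeta_{kj}\leq1$ and $\sum_j\zeta_{kj}=|\xi|$. We use Kre\u{\i}n's construction \cite{Kr1}. For $\zeta=\zeta_{kj}$, there is a measure $\nu\geq0$ on $[k,k+1]$, of mass $\int\zeta\,dx$, such that
\[
\exp\int_k^{k+1}\frac{\zeta(x)\,dx}{x-z}=1+\int\frac{d\nu(x)}{x-z}.
\]
Let $A_0$ be multiplication by $x$ in $L_2(\nu)$, and let $A=A_0+(\cdot,1)1$. The displayed function is the perturbation determinant of this pair. So both spectra lie in $[k,k+1]$, and $\zeta$ is the SSF. Exchanging $A$ and $A_0$ gives $-\zeta$. Let $\chi\in C_0^\infty$ equal $1$ on $[0,1]$. The function $(g-g(k))\chi(\cdot-k)$ and each of its derivatives are $O(w(k))$. Hence \eqref{Duh} gives
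\[
\|g(A)-g(A_0)\|_1\leq C(z)w(k)\int\zeta\,dx .
\]
The orthogonal sum of all these pairs therefore satisfies \eqref{Rm}. For $p\in\PP$, only finitely many $k$ contribute to $\Delta(p)$. Thus $p\in\A$ and \eqref{A} holds, and \eqref{B} follows from \eqref{det}.

Now let $m$ be even, and let \eqref{w2} hold. Composing two reflections, we see that
\[
N(t)=\int|\xi(\lambda+t)-\xi(\lambda)|w(\lambda)\,d\lambda
\]
is finite for all $t$. This function is measurable, and $N(t-s)\leq C(N(t)+N(s))$ for bounded $s$. By Steinhaus' theorem on difference sets, $N$ is bounded near zero and hence on $[-2,2]$. Consequently
\[
\iint_{|x-y|\leq2}|\xi(x)-\xi(y)|w(x)\,dx\,dy<\infty .
\]
Let $n_0=0$, and for $k\geq1$ let $n_k$ be the integer part of $\int_k^{k+1}\xi\,d\lambda$. Put $\xi_1(\lambda)=n_k$ for $k\leq|\lambda|<k+1$. The last estimate, the integrability of $w$ and \eqref{w2} with $t=0$ imply that
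\[
w(\xi-\xi_1)\in L_1(\R),\qquad\sum_{k\geq1}w(k)|n_k-n_{k-1}|<\infty .
\]
Since SSFs add under orthogonal sums, it remains to realize $\xi_1$. We may assume that $n_k\neq n_{k-1}$ for infinitely many $k$, because otherwise $w\xi_1\in L_1$.

The one-dimensional pair $A_0=k$, $A=-k$ has the SSF $\mathbf 1_{\{|\lambda|\geq k\}}-1$. Take $|n_k-n_{k-1}|$ copies of it, with $A$ and $A_0$ exchanged if $n_k<n_{k-1}$, and form the orthogonal sum over $k$. As $m$ is even, $|g(k)-g(-k)|\leq C(z)w(k)$, and so \eqref{Rm} holds. For this pair, $p\in\PP$ belongs to $\A$ only if $p(+\infty)=p(-\infty)$. Thus only finitely many summands contribute to \eqref{A} or \eqref{B}, and integer constants affect neither of these relations. Hence $\sum_k(n_k-n_{k-1})\mathbf 1_{\{|\lambda|\geq k\}}=\xi_1$ is an SSF.
\end{proof}

\section{The Dirac operator}

Non-integer powers are useful already in the example of \cite{Y2}, which we treat in any dimension $d\geq1$. In $L_2(\R^d;\mathbb C^n)$, let
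\[
H_{00}=-i\sum_{j=1}^d\boldsymbol\alpha_j\partial_j,\qquad H_0=H_{00}+V_0,\qquad H=H_0+V,
\]
where the Hermitian matrices $\boldsymbol\alpha_j$ satisfy $\boldsymbol\alpha_j\boldsymbol\alpha_k+\boldsymbol\alpha_k\boldsymbol\alpha_j=2\delta_{jk}I$. The potentials $V_0$ and $V$ are bounded measurable Hermitian matrix functions, and a mass term is included in $V_0$. We assume that
\begin{equation}\label{V}
\sum_{l\in\Z^d}\ \sup_{x\in l+[0,1]^d}|V(x)|<\infty .
\end{equation}
This is true if $|V(x)|\leq C(1+|x|)^{-\rho}$ with $\rho>d$.

The following estimate combines the commutation argument of \cite{Y2} with scaling.

\begin{proposition}\label{prod}
Fix $b,t_0>0$. Let $\Pi_k=R_1B_1\cdots R_kB_k$, where $R_j=(H_{00}+W_j\pm it)^{-1}$ with arbitrary signs, and $W_j=W_j^*$ and $B_j$ are matrix functions bounded by $b$. Then
\[
\|V\Pi_k\|_1\leq Ct^{d-k},\qquad k\geq d+1,\quad t\geq t_0 .
\]
\end{proposition}

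\begin{proof}
Let first $t=1$. We claim that $\|\chi\Pi_k\|_{(d+1)/k}\leq C$ for $k\leq d+1$ and scalar $\chi\in C_0^\infty(\R^d)$, uniformly with respect to translations of $\chi$. For $k=1$ this holds because $\chi(H_{00}-i)^{-1}\in\Sg_{d+1}$ by \cite[Theorem 4.1]{Si}, and $(H_{00}-i)R_1$ is bounded. Next write $\Pi_{k+1}=R_1B_1\Pi_k'$, and let $\tilde\chi\in C_0^\infty$ equal $1$ on the support of $\chi$. Then
\[
\chi\Pi_{k+1}=R_1\tilde\chi\Bigl(B_1\chi\Pi_k'-i\sum_j\boldsymbol\alpha_j(\partial_j\chi)\Pi_kR_{k+1}B_{k+1}\Bigr).
\]
Here $R_1\tilde\chi\in\Sg_{d+1}$, and the bracket belongs to $\Sg_{(d+1)/k}$ by the induction hypothesis. H\"older's inequality proves the claim.

It follows that $\|\mathbf 1_Q\Pi_k\|_1\leq C$ for all unit cubes $Q$ if $k\geq d+1$. For general $t$, a dilation transforms $R_j$ into $t^{-1}(H_{00}+t^{-1}W_j(\cdot/t)\pm i)^{-1}$. Hence $\|\mathbf 1_Q\Pi_k\|_1\leq Ct^{-k}$ for cubes of side $1/t$. We cover each unit cube by $O(t^d)$ such cubes and use \eqref{V}.
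\end{proof}

Consider a product of $K\geq2d+2$ such resolvents, with one factor $V$ and possibly bounded matrix functions standing between them. At least $d+1$ resolvents are on one side of $V$, and each of the others has norm at most $1/t$. So the trace norm of the product is $O(t^{d-K})$.

\begin{theorem}\label{Dirac}
Under condition \eqref{V}, inclusion \eqref{Rm} holds for all real $m>d-1$ and all non-real $z$. Theorem~\ref{main} applies with $F=\emptyset$, and
\begin{equation}\label{wD}
\int|\xi(\lambda)|(1+|\lambda|)^{-s}d\lambda<\infty\qquad\text{for all }s>d .
\end{equation}
If $f\in C^2(\R)$ and $f^{(j)}(\lambda)=O(|\lambda|^{1-d-\epsilon-j})$ for $j=0,1,2$ and some $\epsilon>0$, then $f(H)-f(H_0)\in\Sg_1$ and \eqref{TF} holds. If $d\geq2$ and $\int\tr V(x)\,dx\neq0$, then the integral \eqref{wD} diverges for $s=d$.
\end{theorem}

\begin{proof}
We may assume that $\Im z>0$. Take an integer $N>\max\{m,2d\}$. The identity $R^N-R_0^N=-\sum_{k=1}^NR^kVR_0^{N+1-k}$ shows that
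\[
\|R^N(z+it)-R_0^N(z+it)\|_1\leq C(z)(1+t)^{d-N-1},\qquad t\geq0 .
\]
Since
\[
(\lambda-z)^{-m}=C_{m,N}\int_0^\infty(\lambda-z-it)^{-N}t^{N-m-1}dt,
\]
we obtain \eqref{Rm} whenever $t^{d-m-2}$ is integrable at infinity, that is, for $m>d-1$. Theorems~\ref{power} and \ref{class}, with a non-integer $m$ close to $d-1$, now give all assertions but the last one.

To prove it, put $N=d+1$ and $f_t(\lambda)=\lambda(\lambda^2+t^2)^{-N}$, $t\geq1$. This function is the half-sum of two products of $2N-1$ factors $(\lambda\pm it)^{-1}$. By the resolvent identity, $\Delta(f_t)$ is a linear combination of products containing $2N$ resolvents and one factor $V$. Let us replace these resolvents, one at a time, by those of $H_{00}$. Each error term contains $2N+1$ resolvents, and so its trace norm is $O(t^{d-2N-1})$. By cyclicity of the trace,
\[
\tau(f_t)=\Tr\bigl(Vf_t'(H_{00})\bigr)+O(t^{d-2N-1}).
\]
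The function $f_t'$ is even, so $f_t'(H_{00})$ is the Fourier multiplier with the scalar symbol $f_t'(|k|)$. Therefore
\[
\Tr\bigl(Vf_t'(H_{00})\bigr)=(2\pi)^{-d}\,t^{d-2N}\int\tr V(x)\,dx\int_{\R^d}f_1'(|k|)\,dk .
\]
For $d\geq2$ the last integral is negative, because
\[
\int_0^\infty f_1'(r)r^{d-1}dr=-(d-1)\int_0^\infty f_1(r)r^{d-2}dr .
\]
Thus $t^{2N-d}\tau(f_t)$ has a non-zero limit as $t\to\infty$. On the other hand, $t^{2N-d}|f_t'(\lambda)|\leq C(t+|\lambda|)^{-d}$. If \eqref{wD} were true for $s=d$, then \eqref{TF} and dominated convergence would make this limit zero.
\end{proof}

For $d=3$, the functions allowed in Theorem~\ref{Dirac} need to decay only as $|\lambda|^{-2-\epsilon}$, compared with $|\lambda|^{-3}$ in \cite{Y2}.

\end{document}
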